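\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cp}{C_{\varphi}}
\newcommand{\Ht}{{\mathscr{H}}^2}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[The Queff\'elec--Seip estimates]{An elementary proof of the Queff\'elec--Seip estimates \\ for composition operators on Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi(s)=c_1+\sum_{j=1}^d c_{q_j}q_j^{-s}$, where the integers $q_j$ are independent, the $c_{q_j}$ are nonzero, and $\Real c_1-\sum_j|c_{q_j}|=1/2$. Queff\'elec and Seip proved that the $n$th approximation number of the composition operator $\Cp$ on the Hardy space $\Ht$ of Dirichlet series lies between constant multiples of $n^{-(d-1)/2}$ and $(n/\log n)^{-(d-1)/2}$. A short proof is given, which also shows that the exact order is $n^{-(d-1)/2}$. The upper bound comes from a telescoping Blaschke product and the lower bound from one Hilbert--Schmidt norm. Carleson measures, interpolating sequences, and the $\overline{\partial}$ equation are not used. The other two main theorems of Queff\'elec and Seip, on general lower bounds and on prescribed rates of decay, are also proved in a stronger form.
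\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Gordon and Hedenmalm \cite{GH} determined which maps $\varphi$ induce a bounded operator $\Cp f:=f\circ\varphi$ on the space $\Ht$ of Dirichlet series $f(s)=\sum_{n\ge1}b_nn^{-s}$ with
\[ \|f\|^2:=\sum_{n=1}^\infty|b_n|^2<\infty. \]
Queff\'elec and Seip \cite{QS} then proved three theorems on the approximation numbers
\[ a_n(\Cp):=\inf\{\|\Cp-R\|:\ \operatorname{rank}R<n\}. \]
The aim of this note is to give short proofs of all three. Our main concern is Theorem~\ref{linear} below, which ties the decay of $a_n(\Cp)$ to the number of variables in the symbol.

We write $\C_\theta:=\{s:\Real s>\theta\}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
|f(s)|^2\le\zeta(2\Real s)\|f\|^2,\qquad s\in\C_{1/2},
\end{equation}
and the elements of $\Ht$ are analytic in $\C_{1/2}$. The result of \cite{GH} is the following. We use it only to know what a symbol looks like.

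\begin{theorem}[Gordon--Hedenmalm]\label{GHthm}
An analytic self-map $\varphi$ of $\C_{1/2}$ induces a bounded operator on $\Ht$ exactly when
\[ \varphi(s)=c_0s+\sum_{n=1}^\infty c_nn^{-s} \]
in some half-plane, with $c_0$ a nonnegative integer, and $\varphi$ extends to an analytic map from $\C_0$ into $\C_{1/2}$ (if $c_0=0$) or into $\C_0$ (if $c_0\ge1$).
\end{theorem}

Each of the next three theorems contains the theorem with the same number in \cite{QS}. We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ with $C$ independent of the running variable, and $X\asymp Y$ if $X\ll Y\ll X$.

\begin{theorem}\label{general}
Let $\varphi$ be a nonconstant symbol as in Theorem~\ref{GHthm}.
\begin{itemize}
\item[(a)] If $c_0=0$, then there is a $\delta$ in $(0,1)$ such that $a_n(\Cp)\gg\delta^n$.
\item[(b)] If $c_0\ge1$, then $a_n(\Cp)\ge(2n-1)^{-\Real c_1}$ for every $n$.
\end{itemize}
\end{theorem}

Constant symbols give operators of rank one, and they are excluded in the proof in \cite{QS} as well. In place of (b), that paper has the bounds $n^{-\Real c_1-\varepsilon}$ for $c_0=1$ and $n^{-A}$, with some $A>0$, for $c_0>1$. It uses the spectrum of $\Cp$ and Weyl's inequality when $c_0\le 1$, and interpolation when $c_0>1$. Bayart, Queff\'elec, and Seip \cite{BQS} later obtained the bound $(n\log n)^{-\Real c_1}$ by testing on the first $n$ primes; see \cite[Section~2]{BP2} for a very short version. Our proof of (b) is their argument with the primes replaced by $n,\ldots,2n-1$. This removes the logarithm and requires no information about the size of the primes.

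Integers $q_j\ge2$ are called independent if the products $q^\alpha=\prod_jq_j^{\alpha_j}$ are distinct as $\alpha$ runs through the finitely supported sequences of nonnegative integers.

\begin{theorem}\label{linear}
Let $\varphi(s)=c_1+\sum_{j=1}^dc_{q_j}q_j^{-s}$, where $1\le d\le\infty$, the $q_j$ are independent, all $c_{q_j}$ are nonzero, and $\Real c_1-\sum_{j}|c_{q_j}|=1/2$.
\begin{itemize}
\item[(a)] If $d<\infty$, then $a_n(\Cp)\asymp n^{-(d-1)/2}$.
\item[(b)] If $d=\infty$, then $a_n(\Cp)\ll n^{-A}$ for every $A>0$. Hence $\Cp$ is in every Schatten class $S_p$, $p>0$.
\end{itemize}
\end{theorem}

In \cite{QS}, the upper bound in (a) is $(n/\log n)^{-(d-1)/2}$, and it is derived from Carleson's embedding theorem. The lower bound is the harder part of that paper. It requires a configuration of $n^d$ points in the polydisc, the Shapiro--Shields theorem, and a quantitative interpolation theorem for $\Ht$, which is proved by an iteration involving the $\overline\partial$ equation. Bayart and Brevig \cite{BB} adapted the same scheme to nonlinear symbols, and the estimate is still quoted with the logarithm in \cite[Section~4]{BP2}. We know of no earlier proof by a different method and of no earlier removal of the logarithm.

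Our starting point is that the powers of $\varphi-c_1$ are orthogonal. Brevig and Perfekt used this fact to compare norms \cite[proof of Theorem~5]{BP1}; see also \cite{FGMM}. It implies that $\|\Cp f\|^2$ is an average of the means of $|f|^2$ over concentric circles. Both bounds in Theorem~\ref{linear} then follow from one estimate for these means, Lemma~\ref{key}. The dimension $d$ affects only the weights given to the circles. By choosing other weights we get the third theorem.

\begin{theorem}\label{prescribed}
Let $(g(n))$ be a nonincreasing sequence of positive numbers that tends to $0$ and satisfies $g(2n)\gg g(n)$. Then some compact composition operator on $\Ht$ has $a_n(\Cp)\asymp g(n)$.
\end{theorem}

In \cite{QS}, this is deduced from the results of \cite{QS2} for the unit disc, under the stronger hypothesis that $g(x^2)/g(x)$ is bounded below. The present version also allows $g(n)=n^{-A}$ for any $A>0$.

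Section~\ref{prelim} lists the textbook facts that we need and recalls the proof of an embedding inequality. Section~\ref{method} contains the estimates on circles and the general theorem that they imply. Theorem~\ref{general} is proved in Section~\ref{proof1}, by arguments independent of that method. Theorems~\ref{linear} and \ref{prescribed} are proved in Sections~\ref{proof2} and \ref{proof3}, and Section~\ref{remarks} comments on the scope of the method.

\section{Preliminaries}\label{prelim}

\subsection{Approximation numbers}
For a bounded operator $T$ between Hilbert spaces,
\begin{equation}\label{minmax}
a_n(T)=\inf\{\|T|_E\|:\ E \text{ a closed subspace},\ \codim E<n\}.
\end{equation}
If $T$ is compact and $(e_n)$ is an orthonormal basis of its domain, then
\begin{equation}\label{HS}
\sum_na_n(T)^2=\sum_n\|Te_n\|^2.
\end{equation}
See \cite[Chapters II and III]{GK}. Two consequences of \eqref{minmax} will be used without further comment. If $\|Sx\|\le\|Tx\|$ for all $x$, then $a_n(S)\le a_n(T)$. If $\|Tx\|\ge\delta\|x\|$ on a subspace of dimension $n$, then $a_n(T)\ge\delta$.

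\subsection{Two facts about $H^2(\D)$}\label{disc}
Let $U$ be in the Hardy space $H^2(\D)$ of the unit disc. If $B$ is a finite Blaschke product and $U/B$ is analytic in $\D$, then $\|U/B\|_{H^2}=\|U\|_{H^2}$. If $v:\D\to\D$ is analytic and $v(0)=0$, then $\|U\circ v\|_{H^2}\le\|U\|_{H^2}$; this is Littlewood's subordination principle. See \cite[Chapters 1 and 2]{Du}.

\subsection{The embedding inequality}\label{embed}
Fix $c_1$ in $\C_{1/2}$ and put
\[ r:=\Real c_1-1/2,\qquad K:=1+2/r. \]
With each $f$ in $\Ht$ we associate the function
\[ F(w):=f\big(c_1+r(w-1)\big). \]
The point $c_1+r(w-1)$ has real part $1/2+r\Real w$, so $F$ is analytic in $\C_0$. Let $\omega(z):=(1+z)/(1-z)$, which maps $\D$ onto $\C_0$. The next lemma is a form of the well-known embedding inequality \cite[Theorem 4.11]{HLS}. For completeness we include the proof by an inequality of Hilbert type, as in \cite{Br}.

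\begin{lemma}\label{embedding}
Every $f$ in $\Ht$ satisfies $\|F\circ\omega\|_{H^2}^2\le K\|f\|^2$.
\end{lemma}

\begin{proof}
The partial sums of $f$ converge locally uniformly, so we may assume that $f$ is a Dirichlet polynomial. The Fourier transform of $1/(\pi(1+y^2))$ is $e^{-|\xi|}$. Hence
\begin{align*}
\|F\circ\omega\|_{H^2}^2=\int_{-\infty}^\infty\frac{|F(iy)|^2\,dy}{\pi(1+y^2)}
&\le\sum_{m,n}\frac{|b_mb_n|}{\sqrt{mn}}\min\Big(\frac mn,\frac nm\Big)^r\\
&\le\sum_n|b_n|^2\sum_m\frac1m\min\Big(\frac mn,\frac nm\Big)^r,
\end{align*}
where we used $2|b_mb_n|/\sqrt{mn}\le|b_n|^2/m+|b_m|^2/n$. In the inner sum, the terms with $m\le n$ contribute at most $\max(1,1/r)$, and those with $m>n$ at most $1/r$.
\end{proof}

\section{A general method}\label{method}

\subsection{Means over circles}
We keep the notation of Subsection~\ref{embed}. For $0<t\le1$, let $\Gamma_t\subset\C_0$ be the circle with center $1$ and radius $\sqrt{1-t^2}$. Its equation is
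\begin{equation}\label{circle}
2\Real w-|w|^2=t^2.
\end{equation}
If $F(w)=\sum_{k\ge0}\gamma_k(w-1)^k$, then the mean of $|F|^2$ over $\Gamma_t$ is
\[ M_t(F):=\sum_{k=0}^\infty|\gamma_k|^2(1-t^2)^k. \]
We use this formula also for $t=0$. Note that $M_t(F)$ is a nonincreasing function of $t$.

\begin{lemma}\label{key}
Let $f$ be in $\Ht$, and suppose that $F$ vanishes at the points $x_1,\ldots,x_N$ of $(0,1]$, counted with multiplicity ($N=0$ is allowed). Then
\[ M_t(F)\le K\|f\|^2\prod_{j:\ x_j\le t}(1-x_j),\qquad 0\le t\le1. \]
\end{lemma}

\begin{proof}
Fix $t$ and write $F=BG$, where
\[ B(w):=\prod_{j:\ x_j\le t}\frac{w-x_j}{w+x_j}. \]
Then $B\circ\omega$ is a finite Blaschke product, and $G(1+z)=(G\circ\omega)(z/(2+z))$. By Subsection~\ref{disc} and Lemma~\ref{embedding},
\[ M_t(G)\le M_0(G)\le\|G\circ\omega\|_{H^2}^2=\|F\circ\omega\|_{H^2}^2\le K\|f\|^2. \]
If $t=0$, then $B=1$ and we are done. If $0<x\le t$ and $w$ is on $\Gamma_t$, then \eqref{circle} gives
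\[ (1-x)|w+x|^2-(1+x)|w-x|^2=2x(t^2-x^2)\ge0. \]
Thus $|B|^2\le\prod_{x_j\le t}(1-x_j)$ on $\Gamma_t$, and the lemma follows.
\end{proof}

For $0<t<1$, define $R_t:\Ht\to L^2(\Gamma_t)$ by $R_tf:=F|_{\Gamma_t}$, where $\Gamma_t$ carries normalized arc length. Thus $\|R_tf\|^2=M_t(F)$. The requirement that $F$ vanish to order $k$ at the point $t$ defines a closed subspace of codimension at most $k$. So \eqref{minmax} and Lemma~\ref{key} give
\begin{equation}\label{geometric}
a_{k+1}(R_t)^2\le K(1-t)^k,\qquad k\ge0.
\end{equation}
This upper bound yields a lower bound when we compare it with the Hilbert--Schmidt norm of $R_t$. Playing two traces against each other is a familiar device; see \cite{EE} for trace methods applied to Toeplitz and composition operators in the disc.

\begin{lemma}\label{trace}
If $0<t\le1/(4rKn)$, then $a_n(R_t)\ge1/(8r\sqrt K)$.
\end{lemma}

\begin{proof}
Note that $t<1$ because $rK>2$. Put $\alpha_k:=a_k(R_t)$. By \eqref{geometric},
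\[ \alpha_k^2\le K\qquad\text{and}\qquad\sum_{k\ge1}\alpha_k\le\sqrt K\sum_{k\ge0}(1-t/2)^k=\frac{2\sqrt K}{t}. \]
Now apply \eqref{HS} to the basis $(m^{-s})_{m\ge1}$. With $\rho:=\sqrt{1-t^2}$, the inequality $\zeta(1+x)\ge1/x$ gives
\[ \sum_{k\ge1}\alpha_k^2=\int_0^{2\pi}\zeta\big(1+2r(1+\rho\cos\theta)\big)\frac{d\theta}{2\pi}
\ge\frac1{2r}\int_0^{2\pi}\frac{1}{1+\rho\cos\theta}\,\frac{d\theta}{2\pi}=\frac1{2rt}. \]
Since $(\alpha_k)$ is nonincreasing, it follows that
\[ \frac1{2rt}\le\sum_{k<n}\alpha_k^2+\alpha_n\sum_{k\ge n}\alpha_k\le nK+\frac{2\sqrt K}{t}\,\alpha_n. \]
By assumption $nK\le1/(4rt)$, and therefore $2\sqrt K\alpha_n\ge1/(4r)$.
\end{proof}

\subsection{A general theorem for symbols with orthogonal powers}

\begin{theorem}\label{radial}
Let $h:\C_0\to\D$ be an analytic function whose powers $1,h,h^2,\ldots$ are mutually orthogonal elements of $\Ht$. Suppose that $\nu$ is a probability measure on $[0,1]$ such that
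\begin{equation}\label{moments}
\|h^k\|^2=\int(1-t^2)^k\,d\nu(t),\qquad k\ge0.
\end{equation}
Put $\varphi:=c_1+rh$ and $V(x):=\nu(\{t:t\le x\})$. Then $\Cp$ is bounded on $\Ht$, and the following estimates hold for all positive integers $m$ and $n$:
\begin{itemize}
\item[(a)] $\displaystyle a_{mn+1}(\Cp)^2\le Km\int_1^\infty V\Big(\frac yn\Big)\frac{dy}{y^{m+1}}$;
\medskip
\item[(b)] $\displaystyle a_n(\Cp)^2\ge\frac1{64r^2K}\,V\Big(\frac1{4rKn}\Big)$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $f\circ\varphi=F(1+h)=\sum_k\gamma_kh^k$ pointwise. The terms are orthogonal, $\|h^k\|\le1$, and $\sum_k|\gamma_k|^2\le K\|f\|^2$ by Lemma~\ref{key}. So the series converges in $\Ht$, the operator $\Cp$ is bounded, and
\begin{equation}\label{average}
\|\Cp f\|^2=\sum_{k=0}^\infty|\gamma_k|^2\|h^k\|^2=\int M_t(F)\,d\nu(t).
\end{equation}

To prove (a), let $E$ consist of those $f$ for which $F$ vanishes to order at least $m$ at each of the points $1,1/2,\ldots,1/n$. Then $\codim E\le mn$. If $1/n\le t\le1$ and $\ell:=\lceil1/t\rceil$, the product in Lemma~\ref{key} telescopes:
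\[ \prod_{j=\ell}^n\Big(1-\frac1j\Big)^m=\Big(\frac{\ell-1}{n}\Big)^m\le(nt)^{-m}. \]
If $t<1/n$, the product is empty. By \eqref{minmax} and \eqref{average},
\[ a_{mn+1}(\Cp)^2\le K\int\max(1,nt)^{-m}\,d\nu(t)=Km\int\!\!\int_{\max(1,nt)}^\infty\frac{dy}{y^{m+1}}\,d\nu(t), \]
and (a) follows on changing the order of integration.

To prove (b), take $t=1/(4rKn)$. Since the means are nonincreasing, \eqref{average} gives $\|\Cp f\|^2\ge V(t)\|R_tf\|^2$ for every $f$. Hence $a_n(\Cp)^2\ge V(t)\,a_n(R_t)^2$, and Lemma~\ref{trace} applies.
\end{proof}

\begin{corollary}\label{doubling}
If in addition $V(2x)\ll V(x)$ for $x>0$, then $a_n(\Cp)^2\asymp V(1/n)$.
\end{corollary}

\begin{proof}
By iteration, there is an $A>0$ such that $V(yx)\le(2y)^AV(x)$ for $x>0$ and $y\ge1$. In particular $V(x)>0$ for $x>0$. The lower bound is now immediate from (b). Fix an integer $m>A$. Then (a) gives $a_{mn+1}(\Cp)^2\ll V(1/n)$. Any $N>m$ satisfies $mn<N\le2mn$ for some $n\ge1$, and so $a_N(\Cp)^2\ll V(2m/N)\ll V(1/N)$.
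\end{proof}

\section{Proof of Theorem~\ref{general}}\label{proof1}

\subsection{Proof of part (a) of Theorem~\ref{general}}
We use a crude form of the classical Bernstein--Walsh estimate for the growth of polynomials. The function $2^{-\varphi}$ is nonconstant and maps $\C_1$ into $\D$. The image of $\C_1$ therefore contains a closed disc $|z-z_0|\le\rho$ with $|z_0|<1$ and $0<\rho<1$. Let $f(s)=P(2^{-s})$, where
\[ P(z)=\sum_{k<n}p_k(z-z_0)^k. \]
These functions form a subspace of dimension $n$. By \eqref{point}, applied to $\Cp f=P(2^{-\varphi})$, we have $|P|\le\zeta(2)^{1/2}\|\Cp f\|\le2\|\Cp f\|$ on the disc. Cauchy's estimates give $|p_k|\le2\rho^{-k}\|\Cp f\|$, whence
\[ \|f\|=\|P\|_{H^2}\le\sum_{k<n}2^k|p_k|\le2(2/\rho)^n\|\Cp f\|. \]
Thus $a_n(\Cp)\ge\frac12(\rho/2)^n$. \qed

\subsection{Proof of part (b) of Theorem~\ref{general}}
The first display below comes from expanding the exponential in a half-plane where $\sum_jc_jj^{-s}$ converges absolutely:
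\[ m^{-\varphi(s)}=m^{-c_1}(m^{c_0})^{-s}\Big(1+\sum_{j\ge2}\beta_{m,j}\,j^{-s}\Big) \]
for certain numbers $\beta_{m,j}$. This Dirichlet series is supported on the multiples of $m^{c_0}$, and its coefficient at $m^{c_0}$ is $m^{-c_1}$. In particular $\Real c_1\ge0$, because $\Cp$ is bounded. If $n\le\ell,m\le2n-1$ and $m^{c_0}$ divides $\ell^{c_0}$, then $m$ divides $\ell$, and so $m=\ell$. Hence, for $f=\sum_{m=n}^{2n-1}b_mm^{-s}$ and $n\le\ell\le2n-1$, the coefficient of $\Cp f$ at $\ell^{c_0}$ is $b_\ell\ell^{-c_1}$. It follows that
\[ \|\Cp f\|\ge(2n-1)^{-\Real c_1}\|f\| \]
on a subspace of dimension $n$. \qed

\medskip
Neither rate can be improved. For $\varphi(s)=c_1+r\sqrt{1-t^2}\,2^{-s}$ with $r=\Real c_1-1/2>0$ and $0<t<1$, we have $\|\Cp f\|=\|R_tf\|$, so the decay is exponential by \eqref{geometric}; compare \cite[Section~7]{QS} and \cite[Theorem~4.1]{MPQ}. For $\varphi(s)=c_0s+c_1$ with $c_0\ge1$, we have $a_n(\Cp)=n^{-\Real c_1}$.

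\section{Proof of Theorem~\ref{linear}}\label{proof2}

\subsection{The measure $\nu$}
By hypothesis $r=\sum_j|c_{q_j}|$, so the positive numbers $\lambda_j:=|c_{q_j}|/r$ have sum $1$. The function $h:=(\varphi-c_1)/r$ maps $\C_0$ into $\D$. Its $k$th power is supported on the integers $q^\alpha$ with $|\alpha|=k$. Since the $q_j$ are independent, the powers of $h$ are orthogonal, and
\[ \|h^k\|^2=\sum_{|\alpha|=k}\Big(\frac{k!}{\alpha!}\lambda^\alpha\Big)^2=\int_{\T^d}\Big|\sum_j\lambda_jz_j\Big|^{2k}d\mu(z), \]
where $\mu$ is normalized Haar measure on $\T^d$. All series converge absolutely, also when $d=\infty$. Thus \eqref{moments} holds with $\nu$ the distribution of the function $\tau:\T^d\to[0,1]$ given by
\begin{equation}\label{variance}
\tau(z)^2:=1-\Big|\sum_j\lambda_jz_j\Big|^2=\sum_{i<j}\lambda_i\lambda_j|z_i-z_j|^2.
\end{equation}
In other words, $V(x)=\mu(\{\tau\le x\})$.

\subsection{The estimates from above and below}
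Let $m\le d$ be a positive integer. By \eqref{variance}, $\tau(z)\le x$ implies $|z_j-z_1|\le x/\sqrt{\lambda_1\lambda_j}$ for $2\le j\le m$. Fixing $z_1$ and integrating in the other variables, we get
\begin{equation}\label{Vupper}
V(x)\ll x^{m-1},\qquad x>0,
\end{equation}
with a constant depending on $m$ and $\varphi$.

Suppose that $d<\infty$. If $|z_j-z_1|\le x/2$ for all $j$, then $\tau(z)\le x$ by \eqref{variance}. Hence $V(x)\gg x^{d-1}$ for $0<x\le1$. Together with \eqref{Vupper} for $m=d$, this shows that $V(x)\asymp\min(1,x)^{d-1}$. Corollary~\ref{doubling} now gives $a_n(\Cp)^2\asymp n^{-(d-1)}$, which is part (a).

If $d=\infty$, then \eqref{Vupper} holds for every $m$, and part (a) of Theorem~\ref{radial} gives
\[ a_{mn+1}(\Cp)^2\ll n^{-(m-1)}\int_1^\infty\frac{dy}{y^2}=n^{-(m-1)}. \]
Since $m$ is arbitrary and approximation numbers are nonincreasing, part (b) follows. \qed

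\section{Prescribed decay and proof of Theorem~\ref{prescribed}}\label{proof3}

We may assume that $g(2)=1$. Divide $\T$, up to a null set, into arcs $I_j$, $j\ge2$, of normalized length $g(j)^2-g(j+1)^2$; empty arcs are allowed. Put $\tau:=1/j$ on $I_j$. Since $3/4\le1-\tau^2\le1$, there is an outer function $u$ in $\D$, bounded by $1$, with $|u|^2=1-\tau^2$ almost everywhere on $\T$. Set
\[ h(s):=3^{-s}u(2^{-s}),\qquad\varphi:=3/2+h, \]
so that $r=1$ and $h$ maps $\C_0$ into $\D$. The Dirichlet series $h^k$ is supported on the integers $3^k2^\ell$, $\ell\ge0$. The powers of $h$ are therefore orthogonal, and
\[ \|h^k\|^2=\|u^k\|_{H^2}^2=\int_0^{2\pi}\big(1-\tau(e^{i\theta})^2\big)^k\frac{d\theta}{2\pi}. \]
So Theorem~\ref{radial} applies with $\nu$ the distribution of $\tau$. Here $V(x)=g(\lceil1/x\rceil)^2$ for $0<x\le1/2$ and $V(x)=1$ for $x\ge1/2$. Since $\lceil1/x\rceil\le2\lceil1/(2x)\rceil$, the hypothesis $g(2n)\gg g(n)$ gives $V(2x)\ll V(x)$. By Corollary~\ref{doubling}, $a_n(\Cp)\asymp g(n)$, and $\Cp$ is compact because $g(n)\to0$. \qed

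\section{Concluding remarks}\label{remarks}

Bounding approximation numbers from above by restricting to the multiples of a Blaschke product is an established technique, as is spreading the zeros along a radius; see \cite{LQR,QS,QS2}. The logarithm in \cite{QS} arises because all the zeros are placed at one point, at distance about $(\log n)/n$ from the boundary. The zeros $1,1/2,\ldots,1/n$ give a suitable bound on all the circles $\Gamma_t$ at once.

The larger saving is in the bound from below. The interpolation theorem of \cite{QS} is needed there to produce Dirichlet series with prescribed values and controlled norm. In Lemma~\ref{trace}, no function has to be constructed. The inequality $\zeta(1+x)\ge1/x$ already shows that $\Ht$ is large enough.

Formula \eqref{average} depends on the orthogonality of the powers of $\varphi-c_1$. As it stands, the method therefore does not cover the general nonlinear symbols of \cite{BB}, and it does not give the interpolation theorem of \cite{QS}, which has other applications.

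\end{document}
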